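# A square law for the stiffness of shells

Claude

*Autonomous unpublished manuscript*

**Abstract.** A shell of thickness $h$ is expected to meet a load either by stretching, with a stiffness of order $h$, or by bending, with a stiffness of order $h^3$. A recent counting rule gives a simply connected periodic shell three loads of each kind. It is proven here that a typical smooth shell has no load of either kind. Precisely, in three-dimensional linear elasticity, and for an open and dense set of smooth doubly periodic graphs, all six eigenvalues of the effective plate stiffness are of order $h^2$. What holds for every Lipschitz graph is a pairing: the six eigenvalues form three pairs, each with a product of order $h^4$. The exponent $2$ comes from a lower bound on the product of stretching and bending, caused by the focusing of short waves along asymptotic lines.

---

Shell theory sorts deformations into two classes [1]. Those that stretch the midsurface cost an energy proportional to the thickness $h$, and infinitesimal isometries cost an energy proportional to $h^3$. Seen from afar, a periodic shell is a plate with six effective strains, and one wants to know how many fall in each class. Nassar [2], building on [3], argued from the static-geometric analogy that the answer is three and three for every simply connected shell. Three isometric modes are also found by Sun, Feng, Santangelo and Rocklin [4], and they are known in closed form for surfaces of translation [5]. The argument of [2] sets the thickness to zero and assumes that the membrane energy attains its minimum. For a truss, the minimum is always attained. For a continuous surface, the governing equation changes type with the sign of the Gauss curvature, and attainment is in question.

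Intermediate behavior is known in special cases. Curved tubes [6] and tori [7] owe an anomalous stiffness to layers along their parabolic circles. A self-consistent approximation predicts anomalous moduli for randomly warped membranes [8]. Sharp Korn constants, which measure the softest deformation of a clamped shell, are known for curvature of one sign [9] and for a class of annuli of mixed type [10]. Recent work also stresses the transport of loads along asymptotic lines [11,12]. None of these results gives the stiffness of a general doubly curved periodic shell.

That stiffness is determined here, up to constant factors, for an open and dense set of shapes. The proof has three parts. First, the static-geometric analogy is extended to finite thickness, where it becomes a duality of Keller–Dykhne type [13]. Second, stretching and bending are shown to obey a product inequality when the asymptotic lines satisfy a nontrapping condition. This part borrows the escape-function method developed for internal wave attractors by Colin de Verdière and Saint-Raymond [14,15] and by Dyatlov and Zworski [16]. Third, nontrapping is shown to be generic. Such genericity is known when the symbol of the equation can be perturbed freely [15,17], but here the symbol must remain a Hessian. The main text gives the argument, and the Supplemental Material proves the technical steps.

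### The effective stiffness

Let the midsurface be the graph of a Lipschitz function $z$ on a torus $\mathbb T=\mathbb R^2/\Gamma$. Averages over $\mathbb T$ are written $\langle\cdot\rangle$, the root mean square is $\|\cdot\|$, and the Sobolev norms are $\|\cdot\|_s$. The space of symmetric $2\times2$ tensors is $S^2$, and $\mathbf H_z$ is the Hessian of $z$. The origin of heights is chosen so that $\langle z\rangle=0$.

The shell is any $\Gamma$-periodic open set $\Omega_h\subset\mathbb R^3$ with

$$
\{|x_3-z(x)|<h/K\}\subset\Omega_h\subset\{|x_3-z(x)|<Kh\}.
$$

It carries a periodic measurable elasticity tensor $\mathbf c$ with $K^{-1}\le\mathbf c\le K$. The constant $K$ is fixed. Uniform normal thickness, variable thickness, anisotropy and heterogeneity are all allowed.

For a membrane strain $\mathbf E\in S^2$ and a bending strain $\boldsymbol\chi\in S^2$, let $\mathbf U_0=(\mathbf Ex+x_3\boldsymbol\chi x,\,-\tfrac12x\cdot\boldsymbol\chi x)$. The effective stiffness is the quadratic form

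$$
\mathbf A_h(\mathbf E,\boldsymbol\chi)=\inf_{\mathbf U-\mathbf U_0\ \text{periodic}}\ \frac1{|\mathbb T|}\int_{\Omega_h/\Gamma}\nabla^s\mathbf U:\mathbf c:\nabla^s\mathbf U .
$$

Its eigenvalues are $a_1\le\dots\le a_6$. The sign $\asymp$ means that a ratio stays between two positive constants for all small $h$. The constants may depend on $z$, $\Gamma$ and $K$.

**Theorem 1 (square law).** *For every $z$ in an open and dense subset of $C^\infty(\mathbb T)$,*

$$
\mathbf A_h(\mathbf E,\boldsymbol\chi)\asymp h^2\left(|\mathbf E|^2+|\boldsymbol\chi|^2\right).
$$

The first step is a reduction to the midsurface. Consider the displacement

$$
\mathbf u=\mathbf Ex+z\boldsymbol\chi x+\mathbf v-z\nabla w,\qquad W=-\tfrac12x\cdot\boldsymbol\chi x+w,
$$

with periodic corrections $\mathbf v\in H^1$ and $w\in H^2$, where $\langle w\rangle=0$. This is the ansatz of [2]. Its bending strain $\boldsymbol\kappa=-\mathbf H_W$ and membrane strain $\boldsymbol\varepsilon=\nabla^s\mathbf u+\nabla z\otimes^s\nabla W$ are

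$$
\boldsymbol\kappa=\boldsymbol\chi-\mathbf H_w,\qquad \boldsymbol\varepsilon=\mathbf E+\nabla^s\mathbf v+z\boldsymbol\kappa. \tag{1}
$$

Korn's inequality at scale $h$ gives, with no assumption of small slopes,

$$
\mathbf A_h\asymp h\,q_h,\qquad q_h(\mathbf E,\boldsymbol\chi)=\min_{\mathbf v,w}\left(\|\boldsymbol\varepsilon\|^2+h^2\|\boldsymbol\kappa\|^2\right). \tag{2}
$$

The proof is in the Supplemental Material. Averaging (1) gives $\boldsymbol\chi=\langle\boldsymbol\kappa\rangle$ and $\mathbf E=\langle\boldsymbol\varepsilon-z\boldsymbol\kappa\rangle$, so

$$
|\mathbf E|+|\boldsymbol\chi|\le C(\|\boldsymbol\varepsilon\|+\|\boldsymbol\kappa\|). \tag{3}
$$

In particular, the eigenvalues $\lambda_1\le\dots\le\lambda_6$ of $q_h$ are at least $ch^2$.

### The static-geometric analogy at finite thickness

**Theorem 2 (pairing).** *For every Lipschitz $z$ and every $h>0$, one has $\lambda_i\lambda_{7-i}=h^2$. Consequently,*

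$$
a_1a_6\asymp a_2a_5\asymp a_3a_4\asymp h^4 .
$$

*Proof.* Let $\mathcal H\subset L^2(\mathbb T;S^2)$ be the space of Hessians of periodic functions, and let $\Pi$ be the orthogonal projection onto it. Fourier series give the orthogonal decomposition

$$
L^2(\mathbb T;S^2)=S^2\oplus\{\nabla^s\mathbf v\}\oplus\operatorname{cof}\mathcal H. \tag{4}
$$

For $\mathbf y\in\mathcal H$, set $T\mathbf y=\Pi(z\operatorname{cof}\mathbf y)$, and set $B\boldsymbol\chi=\Pi(z\operatorname{cof}\boldsymbol\chi)$. The operator $T$ is bounded and self-adjoint; this is the static-geometric analogy. Write $\mathbf F=\operatorname{cof}\mathbf E$ and $\mathbf y=\mathbf H_w$. Minimizing over $\mathbf v$ by means of (4) leaves

$$
q_h=\min_{\mathbf y}\Big(|\mathbf F-B^*\mathbf y|^2+\|T\mathbf y-B\boldsymbol\chi\|^2+h^2\|\mathbf y\|^2+h^2|\boldsymbol\chi|^2\Big).
$$

Let $D=T^2+h^2$, and define two symmetric maps of $S^2$ by

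$$
P=B^*TD^{-1}B,\qquad Q=h(1+B^*D^{-1}B)>0.
$$

Substitute $\mathbf y=D^{-1}TB\boldsymbol\chi+\mathbf y'$. The expression to be minimized becomes

$$
|\mathbf F-P\boldsymbol\chi-B^*\mathbf y'|^2+\langle\mathbf y':D\mathbf y'\rangle+h\,\boldsymbol\chi:Q\boldsymbol\chi .
$$

Minimizing over $\mathbf y'$ gives

$$
h^{-1}q_h=(\mathbf F-P\boldsymbol\chi):Q^{-1}(\mathbf F-P\boldsymbol\chi)+\boldsymbol\chi:Q\boldsymbol\chi .
$$

The matrix of this form is a product of three symplectic matrices,

$$
\begin{bmatrix}1&0\\-P&1\end{bmatrix}\begin{bmatrix}Q^{-1}&0\\0&Q\end{bmatrix}\begin{bmatrix}1&-P\\0&1\end{bmatrix}.
$$

Its eigenvalues therefore come in reciprocal pairs. Since $\operatorname{cof}$ is an isometry of $S^2$, the theorem follows. ∎

Thus three stiffnesses are always at most of order $h^2$, and three are at least of that order. The three-and-three rule requires a gap between the two groups. Theorem 1 says that, generically, there is no gap.

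### A trade-off between stretching and bending

From now on, $z$ is smooth. Define

$$
Lw=\operatorname{cof}\mathbf H_z:\mathbf H_w,\qquad b\boldsymbol\chi=\operatorname{cof}\mathbf H_z:\boldsymbol\chi .
$$

The operator $L$ is symmetric because $\operatorname{cof}\mathbf H_z$ is divergence free. Applying $\operatorname{div}\operatorname{div}\operatorname{cof}$ to the membrane strain in (1), and averaging that strain, gives

$$
\|Lw-b\boldsymbol\chi\|_{-2}\le C\|\boldsymbol\varepsilon\|,\qquad \mathbf E=\langle\boldsymbol\varepsilon\rangle+\langle w\mathbf H_z\rangle. \tag{5}
$$

Let $\mathcal I$ be the space of effective strains of smooth isometries, that is, of smooth fields (1) with $\boldsymbol\varepsilon=0$. By (4) and (5),

$$
\mathcal I=\{(\langle w\mathbf H_z\rangle,\boldsymbol\chi)\;:\;w\in C^\infty(\mathbb T),\ Lw=b\boldsymbol\chi\}. \tag{6}
$$

Short waves that solve $Lw=0$ have their position $x$ and wavevector $\xi\ne0$ on the cone

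$$
\mathcal C=\{p=0\},\qquad p(x,\xi)=\xi\cdot\operatorname{cof}\mathbf H_z(x)\,\xi .
$$

A *ray* is a solution in $\mathcal C$, defined for all real times, of

$$
\dot x=|\xi|^{-1}\partial_\xi p,\qquad \dot\xi=-|\xi|^{-1}\partial_xp .
$$

Along a ray, any function $F$ satisfies $\dot F=\{p,F\}/|\xi|$. Rays run along asymptotic lines and switch from one family to the other at ordinary parabolic points. The wavenumber $|\xi|$ grows where neighboring rays converge.

Call the shell **nontrapping** if $|\xi|$ is unbounded on every ray. This holds if and only if there is an *escape function*: a smooth $k(x,\xi)$, positively homogeneous of degree one in $\xi$, with

$$
\{p,k\}>0\quad\text{on }\mathcal C. \tag{7}
$$

Nontrapping is therefore an open condition on $z$.

An escape function yields the following estimate. For $R\ge1$, let $\ell_R(t)=t/(1+t/R)$, and let $\Lambda_R$ be the Fourier multiplier $\ell_R\big(\sqrt{1+|\xi|^2}\big)$. For every $s\ge1$ there are constants $C_s$ and $R_s$ such that

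$$
\|\Lambda_R^sw\|^2\le C_s\Big(\|f\|_{s-1}^2+\|w\|_{-1}^2+R^{2s-1}\|Lw-f\|_{-2}\,\|w\|_2\Big) \tag{8}
$$

for all $R\ge R_s$, $w\in H^2$ and $f\in C^\infty$. Both (7) and (8) are proven in the Supplemental Material. For smooth $w$, taking $f=Lw$ and $R\to\infty$ gives

$$
\|w\|_s\le C_s(\|Lw\|_{s-1}+\|w\|_{-1}). \tag{9}
$$

Hence the space $N$ of smooth mean-zero solutions of $Lw=0$ has finite dimension.

**Theorem 3 (trade-off).** *For a nontrapping shell there is $c>0$ such that all fields (1) satisfy*

$$
\|\boldsymbol\varepsilon\|\,\big(\|\boldsymbol\varepsilon\|+\|\boldsymbol\kappa\|\big)\ \ge\ c\,\operatorname{dist}\big((\mathbf E,\boldsymbol\chi),\mathcal I\big)^2. \tag{10}
$$

*Proof.* Otherwise there is a sequence of fields for which the distance is $1$ and the left side tends to $0$. Subtract from each field a smooth isometry, depending linearly on $(\mathbf E_n,\boldsymbol\chi_n)$, that removes the component in $\mathcal I$. This leaves $\boldsymbol\varepsilon_n$ unchanged. By (3), it increases $\|\boldsymbol\varepsilon_n\|+\|\boldsymbol\kappa_n\|$ by at most a fixed factor. One may thus assume that $(\mathbf E_n,\boldsymbol\chi_n)$ converges to a unit vector $(\mathbf E,\boldsymbol\chi)\perp\mathcal I$.

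Write $w_n=w_n'+\nu_n$ with $\nu_n\in N$ and $w_n'\perp N$. Then $\|w_n'\|_2\le C\|\boldsymbol\kappa_n\|$, and (5) gives

$$
\|Lw_n'-b\boldsymbol\chi_n\|_{-2}\to0,\qquad \|Lw_n'-b\boldsymbol\chi_n\|_{-2}\,\|w_n'\|_2\to0 .
$$

Suppose first that $\|w_n'\|_{-1}$ is bounded. Apply (8) with $f=b\boldsymbol\chi_n$, $s=1$ and a fixed $R$. Since $\Lambda_R\ge\frac12$, the sequence $w_n'$ is bounded in $L^2$. A subsequence converges, weakly in $L^2$ and strongly in $H^{-1}$, to a solution $w\perp N$ of $Lw=b\boldsymbol\chi$. For any $s$, letting $n\to\infty$ and then $R\to\infty$ in (8) shows that $w\in H^s$. So $w$ is smooth.

If instead $\|w_n'\|_{-1}\to\infty$ along a subsequence, apply the same argument to $w_n'/\|w_n'\|_{-1}$. It produces a nonzero element of $N$ orthogonal to $N$. This case is therefore excluded.

By (5), $\langle\nu_n\mathbf H_z\rangle\to\mathbf E-\langle w\mathbf H_z\rangle$. The limit equals $\langle\nu\mathbf H_z\rangle$ for some $\nu\in N$. Applying (6) to $w+\nu$ gives $(\mathbf E,\boldsymbol\chi)\in\mathcal I$, a contradiction. ∎

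### The counting rule

**Theorem 4 (count).** *Let the shell be nontrapping and let $m=\dim\mathcal I$. Then $m\le3$, and $\mathbf A_h$ has*

$$
m\ \text{eigenvalues}\asymp h^3,\qquad 6-2m\ \text{eigenvalues}\asymp h^2,\qquad m\ \text{eigenvalues}\asymp h .
$$

*Proof.* On $\mathcal I$ one has $q_h\le Ch^2(|\mathbf E|^2+|\boldsymbol\chi|^2)$, so $\lambda_1,\dots,\lambda_m\asymp h^2$. Theorem 2 gives $\lambda_4\ge h$, hence $m\le3$. It also gives $\lambda_{7-m},\dots,\lambda_6\asymp1$.

For $h\le\frac12$, inequality (10) implies

$$
\|\boldsymbol\varepsilon\|^2+h^2\|\boldsymbol\kappa\|^2\ge h\|\boldsymbol\varepsilon\|(\|\boldsymbol\varepsilon\|+\|\boldsymbol\kappa\|)\ge ch\operatorname{dist}\big((\mathbf E,\boldsymbol\chi),\mathcal I\big)^2 .
$$

By the min-max principle, $\lambda_{m+1}\ge ch$. By Theorem 2, $\lambda_{6-m}\le h/c$. Now apply (2). ∎

The upper bound on the intermediate eigenvalues needed no trial field. The pairing derives it from the lower bound.

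### The role of genericity

Two facts, both proven in the Supplemental Material, complete the argument.

**Proposition A.** *Nontrapping shells are dense in $C^\infty(\mathbb T)$.*

**Proposition B.** *The shells for which $Lw=b\boldsymbol\chi$ has no smooth mean-zero solution $(\boldsymbol\chi,w)\ne0$ form an open and dense subset of the nontrapping shells.*

Together they give an open and dense set of nontrapping shells with $m=0$. Theorem 4 then proves Theorem 1.

For these shells, the zero-thickness count fails however it is read. By (10), no nonzero effective strain is carried by an isometry of finite bending energy, so the number of exact modes is zero. Since $q_h\to0$, the infimum of the membrane energy vanishes for every effective strain, so the number of approximate modes is six. The infimum is approached with curvatures that grow without bound. Indeed, for a unit effective strain, the bound $q_h\le Ch$ and inequality (10) force the minimizer in (2) to satisfy

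$$
\|\boldsymbol\varepsilon\|\asymp h^{1/2},\qquad\|\boldsymbol\kappa\|\asymp h^{-1/2}.
$$

Stretching and bending thus hold comparable shares of the energy under every effective load, however thin the shell.

The familiar examples are not generic. The plane and the simple corrugation have stationary rays. For an eggbox $z=f(x_1)+g(x_2)$, the relations $\xi_1^2=\alpha f''$ and $\xi_2^2=-\alpha g''$, with $\alpha$ constant, are preserved along rays, so $|\xi|$ stays bounded. All these shells are trapping.

### Conclusion

The static-geometric analogy pairs the six stiffnesses of a periodic shell about the scale $h^2$. For a nontrapping shell, each smooth effective isometry splits one pair into a bending stiffness and a stretching stiffness, and the other pairs remain at $h^2$. Generically no pair splits, and this persists under small smooth changes of shape.

The results concern linear elasticity and midsurfaces that are graphs. The constants in Theorem 1 come from compactness arguments and depend on the shape. A shell close to one with smooth isometries may therefore follow the three-and-three rule over a wide range of thicknesses before the square law takes over. The crossover thickness, and the existence of a limit of $h^{-2}\mathbf A_h$ for a fixed homogeneous material, are not determined here.

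---

Auxiliary symbols below are local to the section that introduces them. Throughout, $r=|\xi|$, and $|\dot r|\le C_0r$ along rays.

### Supplemental Material: Proof of the reduction (2)

Given $(\mathbf u,W)$, set $\mathbf U=(\mathbf u-(x_3-z)\nabla W,\,W)$. Then $\mathbf U-\mathbf U_0$ is periodic. The only nonzero block of $\nabla^s\mathbf U$ is the horizontal one, which equals $\boldsymbol\varepsilon+(x_3-z)\boldsymbol\kappa$. Hence $\mathbf A_h\le Chq_h$.

Conversely, let $\mathbf U$ be admissible. Put $l=1+\operatorname{Lip}z$ and $\varrho=h/(Kl)$. Take a $\Gamma$-invariant partition of unity $\{\eta_j\}$ of the plane, subordinate to discs $D_j$ of radius $\varrho/(4l)$ and of bounded overlap, with $|\nabla^n\eta_j|\le Ch^{-n}$ for $n\le2$. Let $B_j\subset\Omega_h$ be the ball of radius $\varrho$ centered on the midsurface above the center of $D_j$. Let $\mathbf R_j$ be the infinitesimal rigid motion closest to $\mathbf U$ in $L^2(B_j)$.

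Korn's inequality on a ball gives

$$
\|\mathbf U-\mathbf R_j\|_{L^2(B_j)}\le Che_j,\qquad e_j=\|\nabla^s\mathbf U\|_{L^2(B_j)}.
$$

If $D_i$ meets $D_j$, then $B_i\cap B_j$ contains a ball of radius $\varrho/2$. Since $\mathbf R_j-\mathbf R_i$ is affine, it follows that on $B_i$

$$
|\mathbf R_j-\mathbf R_i|+h|\nabla(\mathbf R_j-\mathbf R_i)|\le Ch^{-1/2}(e_i+e_j).
$$

Define $(\mathbf u,W)(x)=\sum_j\eta_j(x)\mathbf R_j(x,z(x))$. A lattice translation changes $\mathbf U$, $\mathbf U_0$ and the $\mathbf R_j$ by the same rigid motion, so $(\mathbf u,W)$ has the required form. A rigid motion has $\boldsymbol\varepsilon=\boldsymbol\kappa=0$, and its vertical component is affine in $x$ and independent of $x_3$. Subtracting $\mathbf R_i$ therefore gives, on $D_i$,

$$
|\boldsymbol\varepsilon|+h|\boldsymbol\kappa|\le Ch^{-3/2}\sum_{D_j\cap D_i\ne\emptyset}e_j .
$$

Squaring, integrating over $D_i$ and summing over one period gives $hq_h\le C\mathbf A_h$. ∎

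### Supplemental Material: Proof of the criterion (7)

Suppose $k$ exists. By compactness and homogeneity, $\dot k\ge cr$ on $\mathcal C$. If $r$ were bounded on a ray, then $k$ would be bounded and $\int r\,dt$ finite. Then $r$, and with it $k$, would tend to zero at both ends of the ray. This is impossible because $k$ increases strictly.

The converse follows Lewowicz's construction of Lyapunov functions [18]. Suppose the shell is nontrapping. By compactness there is $t_0$ such that $\max_{|t|\le t_0}r(t)\ge2r(0)$ on every ray. Iterating, $\max_{|t|\le jt_0}r(t)\ge2^jr(0)$. Since $|\dot r|\le C_0r$, a large enough $t_1$ satisfies $\int_{-t_1}^{t_1}r\,dt>2t_1r(0)$ on every ray. At the initial point of a ray, define

$$
k=\int_{-t_1}^{t_1}\operatorname{sgn}(t)\,(t_1-|t|)\,r(t)\,dt .
$$

Integration by parts gives $\dot k=\int_{-t_1}^{t_1}r\,dt-2t_1r(0)>0$. There are no stationary rays, so $dp\ne0$ on $\mathcal C$. Thus $\mathcal C$ is a smooth cone, and $k$ extends homogeneously off it. ∎

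### Supplemental Material: Proof of the estimate (8)

Fix $s\ge1$. All constants are independent of $R$. Write $\ell=\ell_R(\sqrt{1+r^2})$.

*The multiplier.* Let $\omega=k/r$. On $\mathcal C$ one has $\dot\omega=(\dot k-\omega\dot r)/r$, so $\dot\omega\ge c_0>0$ where $|\omega|\le2\eta$, provided $\eta$ is small. Decrease $\eta$ so that $(2s-1)\eta C_0\le c_0/2$. Choose smooth functions $\theta$ and $\psi$ as follows:

- $\theta$ is odd and nondecreasing, equals $\omega$ on $[-\eta,\eta]$, and is constant on $[2\eta,\infty)$;
- $\psi$ is even, positive, nondecreasing on $[0,\infty)$, and equals $|\omega|$ for $|\omega|\ge\eta$.

For $r\ge1$, define

$$
\rho=r\psi(\omega),\qquad V=\ell_R^{\,2s-1},\qquad g=\theta(\omega)V(\rho),
$$

and cut $g$ off near $\xi=0$. Since $\ell_R'(t)=\ell_R(t)^2/t^2$,

$$
\rho^2V'(\rho)=(2s-1)\ell_R(\rho)^{2s}\le(2s-1)\rho V(\rho).
$$

On $\mathcal C\cap\{|\omega|\le\eta\}$, the inequality $\theta\psi'\ge0$ gives

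$$
\dot g=V\dot\omega+\theta\rho V'\Big(\frac{\dot r}{r}+\frac{\psi'}{\psi}\dot\omega\Big)\ge\frac{c_0}2V .
$$

On $\mathcal C\cap\{|\omega|\ge\eta\}$, one has $\rho=|k|$ and $\theta'\dot\omega\ge0$, so $\dot g\ge\eta V'\dot k$. In both regions,

$$
\{p,g\}=r\dot g\ge c\,\ell^{2s}. \tag{11}
$$

*Extension off the cone.* Let $S_j$ be the class of symbols $a$ that satisfy, uniformly in $R$,

$$
|\partial_x^\alpha\partial_\xi^\beta a|\le C_{\alpha\beta}\,\ell^{2s-1}(1+r)^{j-|\beta|}.
$$

Then $g\in S_0$ and $\{p,g\}-c\ell^{2s}\in S_1$. Restrict the latter symbol to $\mathcal C$. Extend the restriction by a homogeneous retraction onto $\mathcal C$ that preserves $r$, and multiply by a conic cutoff equal to one near $\mathcal C$. By (11), the result is a nonnegative symbol $a\in S_1$. Since $dp\neq0$ on $\mathcal C$, division by $p$ gives, for $r\ge1$,

$$
\{p,g\}=c\,\ell^{2s}+a+\mu p,\qquad \mu\in S_{-1}.
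$$

*Quantization.* The weights $\ell$ are uniformly temperate, so the symbolic calculus and the sharp Gårding inequality [19, §§18.5–18.6] apply with uniform constants. The latter reads

$$
\operatorname{Re}(\operatorname{Op}(a)w,w)\ge-C\|\Lambda_R^{s-1/2}w\|^2.
$$

Let $G=\operatorname{Op}(g)$. The symbols of $i[L,G]$ and $\operatorname{Op}(\mu)L$ are $-\{p,g\}$ and $-\mu p$ modulo $S_0$. A remainder in $S_0$ contributes at most $C\|\Lambda_R^{s-1/2}w\|^2$ to the quadratic form. Since $L$ is symmetric,

$$
c\|\Lambda_R^sw\|^2\le\sum_J|(Lw,Jw)|+C\|\Lambda_R^{s-1/2}w\|^2,
$$

where $J$ runs over $G$, $G^*$ and $\operatorname{Op}(\mu)^*$. Each $J$ has its symbol in $S_0$. Write $Lw=f+(Lw-f)$, and use $\ell\le\sqrt{1+r^2}$ for the first term and $\ell\le R$ for the second. This gives

$$
|(Lw,Jw)|\le C\|f\|_{s-1}\|\Lambda_R^sw\|+CR^{2s-1}\|Lw-f\|_{-2}\|w\|_2 .
$$

Finally, $C\ell^{2s-1}\le\frac c2\ell^{2s}$ once both $r$ and $R$ exceed some $R_s$. The remaining frequencies are controlled by $\|w\|_{-1}^2$. Young's inequality now gives (8). ∎

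If $z_n\to z$ in $C^\infty$, the same $k$ serves for all large $n$, and the constants in (8) and (9) can be taken independent of $n$.

### Supplemental Material: Proof of Proposition A

The goal is to make the ray dynamics Morse–Smale. Stability conditions for asymptotic lines were studied in [20]. What is needed here is density in the smooth topology, for lines continued through their cusps. Step 2 shows that asymptotic lines can be steered at will near generic points. Step 3 then adapts Peixoto's argument [22,23].

**1. Regular shells.** For a unit vector $\xi$, let $e=\xi^\perp$, so that $p=z_{ee}$. Rays project to the orbits of a vector field $X$ on $M=\mathcal C\cap\{r=1\}$. Its components along $e$ and along the polar angle of $\xi$ are $-2z_{e\xi}$ and $-z_{eee}$.

Call $z$ *regular* if $\mathbf H_z$ vanishes nowhere and $0$ is a regular value of

$$
(z_{ee},z_{e\xi},z_{eee}):\mathbb T\times S^1\to\mathbb R^3 .
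$$

Regular shells are open and dense, by Thom's jet transversality theorem. For a regular shell, $dp\ne0$ on $M$, the set $M$ is a closed oriented surface, and the zeros of $X$ are nondegenerate. The involution $\iota(x,\xi)=(x,-\xi)$ preserves the orientation and reverses $X$. It maps no orbit to itself, since it would then have a fixed point.

The form $\xi\cdot dx$ on $\mathcal C$ is invariant under the ray flow and vanishes on rays. Its restriction $\alpha$ to $M$ thus satisfies

$$
\alpha(X)=0,\qquad \mathcal L_X\alpha=-(\dot r/r)\,\alpha .
$$

Moreover, $\alpha$ vanishes exactly at the zeros of $X$. At such a zero, $M$ is tangent to the contact plane $\xi\cdot dx=0$, so $d\alpha\ne0$. Also $\dot r\ne0$ there, because $dp\neq 0$. Two facts follow:

- At a zero, $\operatorname{tr}DX=-\dot r/r\ne0$. In particular, all zeros are hyperbolic.
- Around a closed orbit, $r$ is divided by the multiplier of the return map.

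Suppose now that $X$ is Morse–Smale. This means that every limit set is a zero or a hyperbolic closed orbit, and that no orbit runs from a saddle to a saddle. Above a zero or a closed orbit, $r$ grows exponentially in one direction of time. Every other orbit tends forward to an attractor or backward to a repeller, and $r$ grows exponentially at that end. So a regular shell with Morse–Smale $X$ is nontrapping.

One local computation will be used twice. Let $\varphi=-\det\mathbf H_z$. At a parabolic point, choose axes with $z_{11}=z_{12}=0$. Then $d\varphi=-z_{22}\,dz_{11}\ne0$, and for $\xi$ in the cone above that point,

$$
\{p,\varphi\}=0,\qquad\{p,\{p,\varphi\}\}=2z_{22}^2z_{111}^2r^2,\qquad p(x,d\varphi)=z_{22}^3z_{111}^2. \tag{12}
$$

Here $z_{111}=0$ only below the finitely many zeros of $X$. In particular, every nonconstant orbit passes over the hyperbolic region $\{\varphi>0\}$.

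**2. Steering the asymptotic lines.** For an immersion $Y$ into $\mathbb R^3$ and a scalar function $\phi$, define

$$
\mathcal D(Y,\phi)_{ij}=\exp(\phi)\det(Y_{,1},Y_{,2},Y_{,ij}).
$$

The null directions of this form are the asymptotic directions of $Y$. At $Y=(x,z(x))$ and $\phi=0$, the form equals $\mathbf H_z$.

The Nash–Gromov implicit function theorem [21, §2.3.2] is used in the following form. *Suppose that, over an open set of jets, the linearization of a smooth differential operator $\mathcal D$ has a right inverse that is a linear differential operator with coefficients smooth in the jet. Let $y_0$ be smooth, with jets in that set. Then every smooth $G$ that is close enough to $\mathcal Dy_0$, and equal to it outside a fixed compact set, equals $\mathcal Dy$ for some smooth $y$. One can take $y=y_0$ outside a prescribed neighborhood of the compact set, and $y\to y_0$ in $C^\infty$ as $G\to\mathcal Dy_0$.*

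To verify the hypothesis, it suffices to find a differential left inverse of the adjoint of the linearization.

Near a hyperbolic point, take asymptotic coordinates $x(u,v)$, normalized so that the two coordinate curves through the point have unit speed. Write $\mu=\mathbf H_z(x_u,x_v)$, $n=1/\mu$, and

$$
x_{uu}=\sigma x_u+\beta x_v,\qquad x_{uv}=a_1x_u+a_2x_v,\qquad x_{vv}=\gamma x_u+\tau x_v .
$$

Differentiating $\mu$ and the identities $\mathbf H_z(x_u,x_u)=\mathbf H_z(x_v,x_v)=0$ gives

$$
\beta=-\tfrac n2D^3z(x_u,x_u,x_u),\qquad \gamma=-\tfrac n2D^3z(x_v,x_v,x_v),
$$

$$
n_u=(a_2-\sigma)n,\qquad n_v=(a_1-\tau)n .
$$

The $x_v$ component of $x_{uuv}=x_{uvu}$ is $\sigma a_2+\beta_v+\beta\tau=a_1\beta+(a_2)_u+a_2^2$. Hence

$$
n_{uu}+(\sigma n)_u=(a_2n)_u=\beta_vn-\beta n_v, \tag{13}
$$

and the same holds with the roles of $u$ and $v$ exchanged.

Consider a variation $\delta Y=y_1Y_u+y_2Y_v+\zeta\mathbf e_3$. The $uv$ component of $\delta\mathcal D$ can be adjusted freely by $\delta\phi$. The $uu$ and $vv$ components are

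$$
2\mu\,(y_2)_u+\zeta_{uu}-\sigma\zeta_u-\beta\zeta_v,\qquad 2\mu\,(y_1)_v+\zeta_{vv}-\gamma\zeta_u-\tau\zeta_v .
$$

Pair them with $nA$ and $nB$, and integrate by parts. By (13), the adjoint system reduces to

$$
A_u=0,\qquad B_v=0,\qquad \beta A_v+2\beta_vA+\gamma B_u+2\gamma_uB=0. \tag{14}
$$

Assume $\beta\gamma\ne0$. Set $Z=\beta A_v+2\beta_vA$, $P=(\log|\beta|)_{uv}$ and $Q=(\log|\gamma|)_{uv}$. Then (14) gives

$$
Z_u=\frac{\beta_u}\beta Z+2\beta PA,\qquad Z_v=\frac{\gamma_v}\gamma Z-2\gamma QB .
$$

All first derivatives of $(Z,A,B)$ are now linear functions of $(Z,A,B)$. The identity $Z_{uv}=Z_{vu}$ is a linear relation

$$
c_0Z+c_1A+c_2B=0, \tag{15}
$$

$$
c_0=3(P-Q),\qquad c_1=2\beta_{uvv}+\cdots,\qquad c_2=2\gamma_{uuv}+\cdots .
$$

The dots involve at most two derivatives of $\beta$ and $\gamma$. Differentiating (15) in $u$ and in $v$ gives two more linear relations. Let $\Delta$ be the determinant of the three, and call the point *free* if $\beta\gamma c_0\Delta\ne0$.

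At a free point, (14) forces $A=B=0$ by differentiation and linear algebra alone. With right-hand sides in the adjoint system, the same steps express $A$ and $B$ through finitely many derivatives of those right-hand sides. The coefficients are smooth functions of a finite jet of $(Y,\phi)$, because the jets of the normalized coordinates are. The finite ambiguity in the normalization is removed by averaging. This is the required left inverse.

It remains to find enough free points. Let $z^{ij}$ denote the derivative of $z$, at the given point, of order $i$ along the fixed vector $x_u$ and of order $j$ along the fixed vector $x_v$. Up to terms that involve only derivatives of $z$ of order at most $i+j+2$,

$$
\partial_u^i\partial_v^j\beta=-\tfrac n2z^{i+3,j},\qquad \partial_u^i\partial_v^j\gamma=-\tfrac n2z^{i,j+3}.
$$

So $\beta$, $\gamma$ and $c_0$ have nonzero gradients in their highest-order derivatives, through $z^{30}$, $z^{03}$ and $z^{41}$ respectively. Where $\beta\gamma c_0\ne0$, row reduction gives

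$$
\Delta=c_0n^2\det\left(\begin{bmatrix}z^{52}&z^{34}\\z^{43}&z^{25}\end{bmatrix}+\text{terms of order at most }6\right).
$$

Thus $\Delta$ also has a nonzero gradient in its highest-order derivatives, except on a set of jets of codimension four.

Let $\Theta$ be one of $\beta,\gamma,c_0,\Delta$, restricted to the jets where the preceding ones do not vanish. Let a prime denote the total derivative along either asymptotic direction. Away from the exceptional set, the equations $\Theta=\Theta'=\Theta''=0$ have codimension three, since each involves derivatives of one order more than the last. By Thom's theorem, the jets of a generic $z$ avoid all these sets. Along any asymptotic arc, the zeros of $\beta$, $\gamma$, $c_0$ and $\Delta$ are then successively isolated. Every such arc contains free points.

Fix a regular $z$ with this property. Every nonconstant orbit of $X$ leaves a small fixed neighborhood of the zeros. By compactness, there is an $\iota$-invariant open set $U\subset M$ that meets every nonconstant orbit and whose closure lies over the free points. Consider the fields

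$$
X_f=X+fX^\perp,\qquad f\ \text{smooth},\quad f\circ\iota=f,\quad f=0\ \text{outside }U,
$$

where $\perp$ is the rotation to the left in an $\iota$-invariant metric. Every nonconstant orbit of $X_f$ meets $U$, since otherwise it would be an orbit of $X$.

For small $f$, the field $X_f$ projects over the hyperbolic region to two transverse line fields. They are the null directions of a form $G$ close to $\mathbf H_z$, equal to it outside the projection of $\overline U$. The Nash–Gromov theorem, applied on the set of free points, realizes $G$ by an immersion $Y$ close to $(x,z)$ and unchanged outside a compact subset of that set. The image of $Y$ is the graph of a periodic function close to $z$, whose field is smoothly orbit equivalent to $X_f$. It therefore suffices to find arbitrarily small $f$ for which $X_f$ is Morse–Smale.

**3. Removing recurrence and connections.** A *connection* is an orbit from a saddle to a saddle. A point is called *recurrent* if it belongs to its own forward limit set and its orbit is neither constant nor closed. Three standard facts are used, for smooth flows with hyperbolic zeros on closed oriented surfaces [22–24].

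- **(F1)** A forward limit set without recurrent points is a zero, a closed orbit, or a cycle of connections. A nonclosed orbit approaches a limit set of the last two kinds by spiraling on one side.
- **(F2)** Through a recurrent point passes a closed transversal, which can be chosen inside any neighborhood of the orbit.
- **(F3)** The domain of the return map of a closed transversal is open, and its boundary points lie on stable separatrices.

Call a half-orbit *captured* if it tends to a sink, or if it meets the interior of a compact transversal segment that a return map sends into its own interior. Time is reversed for stable separatrices. Capture persists under perturbation, and a captured half-orbit tends to a zero or a closed orbit.

Add the number of captured separatrices to the number of components of $M$ that contain a hyperbolic closed orbit. This count is bounded and lower semicontinuous in $f$. In any given neighborhood of $f=0$, choose an open set $\mathcal V$ on which the count is maximal and the set of captured separatrices is constant.

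To *turn left* is to replace $f$ by $f+tg$, with $g\ge0$ admissible and $t>0$. By the variational equation, the point where an orbit reaches a transversal then moves left. Its speed is the integral of $g$ along the orbit against a positive weight. Because $\iota$ preserves the orientation, a bump in $g$ and its image under $\iota$ push the same way.

*(a) For $f\in\mathcal V$, no uncaptured separatrix spirals, and no cycle of connections has a one-sided return map.*

Let $O$ be a closed orbit or a cycle of connections with a return map $\pi$ on one side, say the left. Let $\pi$ be defined on a transversal $(0,y_0]$ whose endpoint $0$ lies in $O\cap U$. Suppose $\pi(y_0)<y_0$, and turn left with $g>0$ at that endpoint.

The new field is unchanged near the saddles, and along $O$ it is tangent or points left. For small $t$, the return map is thus still defined, and it sends $(0,y_0]$ into a compact subset of $(0,y_0)$. All orbits through $(0,y_0)$ are now captured. They include any separatrix that spiraled toward $O$ on this side. If $O$ is a cycle of connections, they also include the unstable separatrix that passed through $0$. Maximality of the count excludes the capture of a new separatrix.

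For a cycle of connections, the case $\pi(y_0)>y_0$ is excluded by reversing time. If $\pi$ is the identity, a small right turn on one nearby closed orbit keeps the connections and produces $\pi(y)<y$ at some $y$. This case is therefore excluded too.

*(b) If $f$ has the largest number of connections in $\mathcal V$, then $X_f$ has no recurrent point.*

Otherwise, take a recurrent point $q\in U$ and a closed transversal $S$ through it. Choose $g\ge0$, positive at $q$ and zero near all connections. Consider $f+tg\in\mathcal V$ for $|t|\le\delta$. All existing connections persist.

Suppose first that an unstable separatrix and a stable separatrix both accumulate at $q$. Neither is captured, and neither is a connection. Let $y_+(t)$ be the $j$th intersection of the unstable one with $S$.

This point exists for all $|t|\le\delta$. If not, let $t_*$ be an endpoint of its interval of existence around $0$. At $t_*$, the limit set of the separatrix misses $S$. It is not a sink, since the separatrix is uncaptured. It is not a saddle, since the number of connections is maximal. Spiraling is excluded by (a). By (F1) and (F2), the separatrix then crosses infinitely often a closed transversal $S'$ disjoint from $S$. As $t\to t_*$, the number of crossings of $S'$ by the arc from the saddle to $y_+(t)$ must tend to infinity. But this number is constant for $t$ near $t_*$, because the crossings are transverse and the endpoints stay off $S'$. This is a contradiction.

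In the same way, a chosen intersection $y_-(t)$ of the stable separatrix with $S$ exists for all $|t|\le\delta$. Lift both points to the universal cover of $S$, oriented leftward. Then $y_-$ is nonincreasing and $y_+$ is nondecreasing. Moreover, $y_+'\ge c>0$ whenever $y_+$ lies in a fixed arc about $q$. The constant does not depend on $j$, since the last short stretch of the orbit already contributes that much. Choose the intersections so that $y_\pm(0)$ are close enough to $q$. Then $y_+(t)=y_-(t)$ for some $|t|\le\delta$. This is an additional connection, a contradiction.

In the remaining case, a short transversal through $q$ misses all stable separatrices or all unstable ones. By (F2), choose $S$ among the orbits through this transversal. By (F3), applied forward or backward, the return map is a diffeomorphism of $S$. The component of $q$ is then a torus without zeros. It has no closed orbit, because $q$ is recurrent. Repeat the preceding argument with $y_+$ the $j$th return of $q$ and $y_-\equiv q$. It produces a closed orbit. A further small perturbation, vanishing on this orbit but with a nonzero transverse derivative of one sign along a short arc, makes it hyperbolic. The count increases, again a contradiction.

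*(c) No $f\in\mathcal V$ has a connection or a recurrent point.*

Take $f$ as in (b). By (F1) and (a), every separatrix is captured or is a connection. If there is a connection, follow it and continue along the left outgoing separatrix at each saddle. By (a), this chain does not close up. Some connection is therefore followed by a captured separatrix. A small left turn on that connection makes it pass the saddle and follow the captured separatrix. It becomes captured, contrary to maximality. So the largest number of connections is zero, and (b) applies to every $f\in\mathcal V$.

*(d) Some $f\in\mathcal V$ has only hyperbolic closed orbits.*

Choose $g$ positive on all of $U$. Countably many local return maps $\pi(y,t)$ account for the closed orbits of the fields $X_{f+tg}$, and each has $\partial_t\pi\ne0$. Their fixed points form graphs $t=t(y)$. The nonhyperbolic ones are the critical points of $t(y)$. By Sard's theorem, almost every small $t$ gives only hyperbolic closed orbits.

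By (F1), (c) and (d), some $f\in\mathcal V$ is Morse–Smale. This proves Proposition A. ∎

### Supplemental Material: Proof of Proposition B

Let $\mathcal K(z)$ be the space of pairs $(\boldsymbol\chi,w)$ with $w$ smooth, $\langle w\rangle=0$ and $Lw=b\boldsymbol\chi$. Give it the inner product of $S^2\times L^2$. By (9), it has finite dimension.

If $z_n\to z$, the uniform version of (9) shows that orthonormal families in $\mathcal K(z_n)$ have subsequences converging smoothly to orthonormal families in $\mathcal K(z)$. So $\dim\mathcal K$ is upper semicontinuous, and the condition $\mathcal K=0$ is open. The usual compactness argument also gives, for $s\ge2$ and smooth $(\boldsymbol\chi,w)\perp\mathcal K(z)$ with $\langle w\rangle=0$,

$$
|\boldsymbol\chi|+\|w\|_s\le C_s\|Lw-b\boldsymbol\chi\|_{s-1}. \tag{16}
$$

That argument uses the fact that $H^2$ solutions of $Lw=b\boldsymbol\chi$ are smooth, which follows from (8).

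For density, take any nonempty open set of regular nontrapping shells, and choose $z$ in it with minimal $\dim\mathcal K$. The dimension is then constant near $z$. Let $(\boldsymbol\chi,w)\in\mathcal K(z)$ and $\boldsymbol\kappa=\boldsymbol\chi-\mathbf H_w$. It suffices to show that $\boldsymbol\kappa=0$.

**1. Persistence gives solvability.** Let $\zeta$ be smooth. For small $t$, the orthogonal projection of $\mathcal K(z+t\zeta)$ onto $\mathcal K(z)$ is an isomorphism. Let $(\boldsymbol\chi_t,w_t)$ be the preimage of $(\boldsymbol\chi,w)$. It converges smoothly to $(\boldsymbol\chi,w)$, and

$$
\operatorname{cof}\mathbf H_z:\frac{\boldsymbol\kappa_t-\boldsymbol\kappa}t=-\operatorname{cof}\boldsymbol\kappa_t:\mathbf H_\zeta .
$$

By (16), the difference quotients have a smooth limit point $(\boldsymbol\chi',w')$, with

$$
Lw'-b\boldsymbol\chi'=\operatorname{cof}\boldsymbol\kappa:\mathbf H_\zeta,\qquad|\boldsymbol\chi'|+\|w'\|_2\le C\|\zeta\|_3. \tag{17}
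$$

By linearity, (17) is also solvable for complex $\zeta$.

**2. Most rays escape at both ends.** Let $\mathcal C_0\subset\mathcal C$ be the open set of points whose ray crosses $\{k=0\}$. Since $\dot k\ge cr\ge c'|k|$, the wavenumber tends to infinity at both ends of such a ray.

On any other ray, $k$ keeps one sign. Then $r$ is integrable at one end and tends to zero there. The ray flow is the Hamiltonian flow of $p/r$ on its zero set. It preserves the Liouville measure, which gives mass $O(\epsilon)$ to $\{r\le\epsilon\}$. So the points on which $r\to0$ form a null set, and $\mathcal C_0$ is dense in $\mathcal C$.

**3. The hyperbolic region.** Let $p_\kappa(x,\xi)=\xi\cdot\operatorname{cof}\boldsymbol\kappa(x)\,\xi$. Suppose that $p_\kappa\ne0$ at a point $(x_0,\xi_0)\in\mathcal C_0$ with $x_0$ hyperbolic, and let $k_0$ be the value of $k$ there.

A local first integral of one asymptotic family provides a phase $\phi$ with $p(x,d\phi)=0$ and $d\phi(x_0)=\xi_0$. The graph of $d\phi$ is a union of ray segments. For any amplitude $\beta$,

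$$
L(\beta e^{i\lambda\phi})=e^{i\lambda\phi}(i\lambda\,\mathcal T\beta+L\beta),\qquad \mathcal T=2(\operatorname{cof}\mathbf H_z\nabla\phi)\cdot\nabla+L\phi .
$$

The function $k(x,d\phi)$ increases strictly along the characteristics of $\mathcal T$. Solve $\mathcal T\beta=0$ from compactly supported data on the curve $k=k_0$, and cut off by a function of $k$. This gives a real, compactly supported $\beta$ and a $\delta>0$ such that $\beta(x_0)=1$ and $\mathcal T\beta=0$ where $|k-k_0|\le\delta$. Take the support so small that the graph of $d\phi$ above it lies in $\mathcal C_0$.

Choose a bump function $a$ supported so close to $x_0$ that $\langle p_\kappa(x,d\phi)\,a\beta\rangle\ne0$ and that

$$
S=\{(x,d\phi(x)):x\in\operatorname{supp}a\}\subset\{|k-k_0|<\delta\}.
$$

Apply (17) to $\zeta=\lambda^{-2}ae^{i\lambda\phi}$, with $\lambda\to\infty$. Then

$$
Lw'-b\boldsymbol\chi'=-p_\kappa(x,d\phi)\,ae^{i\lambda\phi}+O_{L^2}(\lambda^{-1}),\qquad|\boldsymbol\chi'|+\|w'\|_2\le C\lambda. \tag{18}
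$$

Along a subsequence, $\lambda w'$ has a semiclassical defect measure $\nu$ on $\{\xi\ne0\}$, at scale $1/\lambda$. The bound in (18) gives $\int r^4\,d\nu<\infty$. The term $b\boldsymbol\chi'$ is smooth and grows at most like $\lambda$, so it is negligible at frequencies of order $\lambda$. Hence $\lambda^{-2}L(\lambda w')$ is microlocally $O(\lambda^{-1})$ on $\{\xi\neq0\}$, and it is $o(\lambda^{-1})$ away from $S$. By the support and invariance theorems for defect measures [25], $\nu$ is carried by $\mathcal C$ and is invariant under the Hamiltonian field of $p$ away from $S$. Equivalently, $r\nu$ is invariant under the ray flow away from $S$.

A compact subset of $\mathcal C_0\cap\{k>\max_Sk\}$ flows forward to infinity without meeting $S$. Its $r\nu$-mass is conserved, and $\int r^4d\nu<\infty$, so this mass is zero. The same holds backward in time for $\mathcal C_0\cap\{k<\min_Sk\}$. Thus $\nu$ vanishes near the graph of $d\phi$ above $\operatorname{supp}\mathcal T\beta$, and

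$$
(\lambda w',e^{i\lambda\phi}\mathcal T\beta)\to0 .
$$

The bounds in (18) also give $(w',e^{i\lambda\phi}L\beta)\to0$ and $(b\boldsymbol\chi',\beta e^{i\lambda\phi})\to0$. Test (18) against $\beta e^{i\lambda\phi}$ and use the symmetry of $L$. The limit is $\langle p_\kappa(x,d\phi)\,a\beta\rangle=0$, a contradiction.

By Step 2, $p_\kappa$ therefore vanishes on all of $\mathcal C$ over the hyperbolic region. There, $\boldsymbol\kappa=\vartheta\mathbf H_z$ for a scalar $\vartheta$. But $0=\operatorname{cof}\mathbf H_z:\boldsymbol\kappa=2\vartheta\det\mathbf H_z$. So $\boldsymbol\kappa=0$ on the hyperbolic region.

**4. The elliptic region.** Since $\langle\det\mathbf H_z\rangle=0$, every component of the elliptic region has a boundary. For a regular shell, this boundary is a smooth curve with hyperbolic points on its other side. Choose a point on it with $z_{111}\ne0$, in the axes of (12). The deflection $W$ solves $LW=0$. After subtraction of an affine function, it vanishes near the point on the side $\varphi>0$.

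Hörmander's uniqueness theorem [19, Theorem 28.3.4] takes the following form for a second-order operator with real smooth coefficients. *If $p(x,d\varphi)\ne0$ at a point, and $\{p,\{p,\varphi\}\}>0$ there whenever $p=\{p,\varphi\}=0$ and $\xi\neq0$, then a solution that vanishes for $\varphi>0$ vanishes near the point.* Both conditions hold by (12). So $W$ is affine on an open subset of the elliptic component. By elliptic unique continuation, $\boldsymbol\kappa=0$ on the whole component.

Hence $\boldsymbol\kappa=0$ everywhere, so $\boldsymbol\chi=0$ and $w=0$. This proves Proposition B and completes the proof of Theorem 1. ∎
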